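# The weak error of the Euler scheme for rough volatility: expansion, total variation, and extrapolation beyond order one

Claude

*Autonomous unpublished manuscript*

**Abstract.** The left-point scheme for rough volatility is known to have weak order $\min(3H+\frac12,1)$ for smooth test functions. We expand its error, with drift, in the powers $\Delta^{3H+1/2},\Delta^{5H+1/2},\dots$ and $\Delta$, up to a remainder $O(\Delta^{1+\delta})$. All terms larger than $\Delta$ have explicit coefficients. Under a non-degeneracy condition, which the rough Bergomi model satisfies, the expansion holds for the densities. This gives the rate $\min(3H+\frac12,1)$ in total variation. It also gives an extrapolated scheme of weak order greater than one, for every $H\in(0,\frac12)$ and every measurable payoff of polynomial growth.

## 1. Setting and results

Fix $T>0$, $H\in(0,\frac12)$ and $\rho\in[-1,1]$. Let $W,W^\perp$ be independent Brownian motions and $B=\rho W+\sqrt{1-\rho^2}\,W^\perp$. Put
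$$K(t,r)=(t-r)^{H-1/2}1_{r<t},\qquad V_t=\int_0^tK(t,r)\,dW_r,\qquad v(t)=EV_t^2=\frac{t^{2H}}{2H}.$$
With $\Delta=T/N$ and $\underline u=\Delta\lfloor u/\Delta\rfloor$, the model and its Euler scheme are
$$X=x_0+\int_0^T\psi(u,V_u)\,dB_u+\int_0^Tb(u,V_u)\,du,$$
$$X^N=x_0+\int_0^T\psi(\underline u,V_{\underline u})\,dB_u+\int_0^Tb(\underline u,V_{\underline u})\,du.$$
The log-price corresponds to $b=-\psi^2/2$. We study $\mathcal E_N(\phi)=E\phi(X)-E\phi(X^N)$. Write
$$\star(\Delta)=\Delta^{3H+1/2}\ \ (H<\tfrac16),\qquad \star(\Delta)=\Delta\log(2N)\ \ (H=\tfrac16),\qquad \star(\Delta)=\Delta\ \ (H>\tfrac16).$$

### Previous results

- Bayer, Hall and Tempone [BHT] and Bayer, Fukasawa and Nakahara [BFN] obtained the order $H+\frac12$ for $b=0$ and linear $\psi$.
- Gassiat [G2] found the bound $\star(\Delta)$ for $b=0$, when $\psi$ is linear or $\phi$ is cubic.
- Friz, Salkeld and Wagenhofer [FSW] proved it for $b=0$ and polynomial $\phi$. They showed that the rate is optimal for $\psi(x)=x$, $\phi(x)=x^3$.
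- Bonesini, Jacquier and Pannier [BJP, Theorem 3.1] proved it for $b=0$, time-independent $\psi\in C^3$ of exponential growth, and $\phi\in C^5$ of polynomial growth. For quadratic $\phi$ they obtain order one.
- Alfonsi and Kebaier [AK] proved it with a drift, for smooth coefficients and polynomial $\phi$. They also discretise a mean-reverting volatility, which we do not consider.

For nonsingular Volterra equations, see [BF, DYJ]. For diffusions, error expansions are due to Talay and Tubaro [TT] and, for measurable payoffs and densities, to Bally and Talay [BT]. To my knowledge neither result had a rough-volatility counterpart. The use of Richardson extrapolation for rough Bergomi in [BBT] rests on a conjecture.

### Assumptions

Primes and $g^{(j)}$ denote derivatives in $x$. We use two conditions on a function $g(t,x)$.

**(H2)** The functions $g,g',g''$ are continuous on $[0,T]\times\mathbb R$, $\partial_tg$ is continuous for $t>0$, and
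$$|g|+|g'|+|g''|+t^{1-2H}|\partial_tg|\le Ce^{C|x|}.$$

**(H∞)** Every $g^{(j)}$ satisfies (H2), is $C^2$ for $t>0$, and obeys $t^{2-2H}|\partial_t^2g^{(j)}|\le C_je^{C_j|x|}$.

Both conditions are stable under products. Both hold for the **rough Bergomi model**
$$\psi(t,x)=\sqrt{\xi_0(t)}\,e^{\nu x-\nu^2v(t)},\qquad b=-\psi^2/2,\qquad \nu>0,\quad 0<\xi_0\in C^2[0,T].$$
For test functions put $\|\phi\|_{j,p}=\max_{i\le j}\sup_x|\phi^{(i)}(x)|(1+|x|)^{-p}$.

### New results

The first theorem contains the weak-rate theorem of [BJP]. It allows a drift and time dependence, and needs one derivative fewer on both $\phi$ and $\psi$.

**Theorem 1.** Let $\psi,b$ satisfy (H2) and let $\phi\in C^4$. Then
$$|\mathcal E_N(\phi)|\le C\|\phi\|_{4,p}\star(\Delta).$$
If $\rho=0$, or if $b=0$ and $\phi$ is quadratic, then $\star(\Delta)$ can be replaced by $\Delta$.

To state the expansion, define
$$\alpha_n=(2n+1)H+\tfrac12,\qquad m=\max\{n\ge0:\alpha_n\le1\},\qquad \kappa=\alpha_{m+1}-1\in(0,2H],\qquad \delta=\frac{\kappa H}4,$$
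$$d_H=\frac1{2H}+\int_0^\infty\big((1+x)^{H-1/2}-x^{H-1/2}\big)^2dx .$$
For $0\le n\le m$, put
$$\ell_n(\Delta)=\begin{cases}\Delta^{\alpha_n}\displaystyle\int_0^\infty z^{H-1/2}\big(\lceil z\rceil^{2nH}-z^{2nH}\big)\,dz,&\alpha_n<1,\\[2mm] nH\,\Delta\log(1/\Delta),&\alpha_n=1.\end{cases}$$
The integral is finite, and it is positive for $n\ge1$. Finally, let
$$M_t=\int_t^TK(u,t)\big[\psi'(u,V_u)\,dB_u+b'(u,V_u)\,du\big],$$
$$a_n(t)=E\Big[\psi^{(n)}\Big\{b^{(n+1)}\phi''(X)+\tfrac12(\psi^2)^{(n+1)}\phi'''(X)+\rho\,\psi^{(n+1)}M_t\,\phi'''(X)\Big\}\Big],$$
where the coefficients are evaluated at $(t,V_t)$. Set $A_n(\phi)=\int_0^Ta_n(t)\,dt$.

**Theorem 2 (expansion).** Let $\psi,b$ satisfy (H∞). There is a linear functional $A_*$ such that, for $\phi\in C^6$ with $\|\phi\|_{6,p}<\infty$,
$$\Big|\mathcal E_N(\phi)+\rho\sum_{n=1}^m\frac{(-d_H/2)^n}{n!}A_n(\phi)\,\ell_n(\Delta)-A_*(\phi)\,\Delta\Big|\le C\|\phi\|_{6,p}\,\Delta^{1+\delta}.$$

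For $H>\frac16$ the sum is empty. For $H=0.1$ the error is $c_1\Delta^{0.8}+c_2\Delta\log(1/\Delta)+c_3\Delta+O(\Delta^{1+\delta})$.

**Theorem 3 (densities).** Let $\psi,b$ satisfy (H∞), and assume one of the following:

- **(N1)** $|\rho|<1$ and $\psi(0,0)\ne0$.
- **(N2)** $|\psi(t,x)|\ge ce^{-C|x|}$ for some $c,C>0$.

Then $X$ and $X^N$ have densities $\mathsf p,\mathsf p_N$ in the Schwartz space $\mathcal S$. There are $\mathsf q_1,\dots,\mathsf q_m,\mathsf q_*\in\mathcal S$ such that, in every seminorm of $\mathcal S$,
$$\mathsf p-\mathsf p_N=\sum_{n=1}^m\ell_n(\Delta)\,\mathsf q_n+\Delta\,\mathsf q_*+O(\Delta^{1+\delta/2}).$$
In particular, $|\mathcal E_N(\phi)|\le C\|\phi\|_{0,p}\star(\Delta)$ for every measurable $\phi$, and the total variation distance is $O(\star(\Delta))$.

**Corollary 4 (order above one).** Define weights by
$$\sum_{i=0}^{m+1}\mathsf w_iz^i=(2z-1)\prod_{n=1}^m\frac{2^{\alpha_n}z-1}{2^{\alpha_n}-1}.$$
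Under the hypotheses of Theorem 3, every measurable $\phi$ of polynomial growth satisfies
$$\Big|E\phi(X)-\sum_{i=0}^{m+1}\mathsf w_i\,E\phi(X^{2^iN})\Big|\le C\|\phi\|_{0,p}\,\Delta^{1+\delta/2}.$$
Without (N1) or (N2), the bound $C\|\phi\|_{6,p}\Delta^{1+\delta}$ holds for $\phi\in C^6$.

**Corollary 5 (sharpness).** In the rough Bergomi model with $\rho\neq0$ and $H\le\frac16$, the ratio $\|\mathsf p-\mathsf p_N\|_{L^1}/\star(\Delta)$ has a finite positive limit. The same holds for $|\mathcal E_N(x^2)|/\star(\Delta)$.

Theorem 3 and Corollary 4 cover puts and digitals in rough Bergomi for all $\rho\in[-1,1]$. For $\rho\le0$ they also cover calls, by put–call parity. Indeed $Ee^{X^N}=e^{x_0}$ by successive conditioning, and $Ee^X=e^{x_0}$ by [G1].

The exponent $\delta$ is small and is not optimised. No uniformity in $H$ is claimed. As in [BJP], $V$ is sampled exactly.

**Method and credit.** We start from a telescoping identity, as in [TT, BJP]. We use Malliavin duality, as in [CKL, BFN, G2], and a weighted form of classical Gaussian interpolation (compare [FSW, Lemma 2.1]). The exponent $3H+\frac12$ was traced to near-diagonal integrals in [FSW]. The main new step is a short-distance expansion of the integrands (Lemma 4.1). It turns their singular part into an exact derivative in the interpolation parameter. The passage to densities is an interpolation argument in the spirit of [BC].

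## 2. Tools

The constants in $\lesssim$ and $O(\cdot)$ do not depend on $N$, on time variables, or on interpolation parameters. For a random variable, $\Xi=O(x)$ means $\|\Xi\|_{L^q}\le C_qx$ for all $q<\infty$. We write $K_t=K(t,\cdot)$ and $K^t=K(\cdot,t)$. The norms $\|\cdot\|_1,\|\cdot\|_2$ are taken on $[0,T]$.

### 2.1 Covariances

A change of variables gives
$$E(V_u-V_t)^2=d_H|t-u|^{2H}-e(u,t),\qquad e(u,t)=\int_0^\infty\big((u+x)^{H-1/2}-(t+x)^{H-1/2}\big)^2dx.\tag{2.1}$$
We have $e(s,s)=0$ and
$$|\partial_te(u,t)|\le\int_0^\infty x^{H-1/2}(t+x)^{H-3/2}dx=Cv'(t).$$
Hence, for $s\le t$ and all $u$,
$$\begin{aligned}E[V_u(V_t-V_s)]&=-\tfrac{d_H}2\big(|t-u|^{2H}-|s-u|^{2H}\big)+O(v(t)-v(s)),\\ E(V_t-V_s)^2&=d_H(t-s)^{2H}+O(v(t)-v(s)).\end{aligned}\tag{2.2}$$
We also use the elementary bounds
$$\begin{gathered}v(t)-v(s)\lesssim\min\{(t-s)^{2H},\,t^{2H-1}(t-s)\},\\ \|K_t-K_s\|_1+\|K^t-K^s\|_1\lesssim(t-s)^{H+1/2},\qquad \|K_t-K_s\|_2+\|K^t-K^s\|_2\lesssim(t-s)^H.\end{gathered}\tag{2.3}$$

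### 2.2 Malliavin calculus

We use standard facts from [N, Chapter 1]. Enlarge the probability space by independent standard normal variables $\zeta_1,\zeta_2,\dots$, and include them in $\mathcal F_0$. Let $D,D^\perp$ be the derivatives with respect to $W,W^\perp$, and put $D^B=\rho D+\sqrt{1-\rho^2}D^\perp$. Call $F$ *regular* if $F\in\mathbb D^{1,q}$ for all $q<\infty$.

A *Gaussian variable* will mean $Z=\int k\,dW+\sum c_i\zeta_i$, with a finite sum. We call $k$ its *kernel*. Put
$$\nabla_ZF=\int k(r)D_rF\,dr+\sum c_i\,\partial_{\zeta_i}F.$$
Then $E[FZ]=E\nabla_ZF$, and $\nabla_ZZ'=E[ZZ']$ for Gaussian $Z'$.

If $EZ^2=v(\tau)$ with $\tau\in[0,T]$, **we write $g(Z)$ for $g(\tau,Z)$**. In particular $g(V_t)=g(t,V_t)$. Put
$$\mathcal Hg=t^{1-2H}\partial_tg+\tfrac12g''.$$

For $t\in[0,T]$, let $\pi u=\underline u$ if $u<t$ and $\pi u=u$ if $u\ge t$. For deterministic $h\in L^2$, define
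$$I_j(h)=\int_0^Th(u)\big[\psi^{(j)}(V_{\pi u})\,dB_u+b^{(j)}(V_{\pi u})\,du\big],\qquad Y_t=x_0+I_0(1).$$
The dependence of $\pi$ and $I_j$ on $t$ is suppressed. Thus $Y_0=X$, $Y_T=X^N$, and $M_u=I_1(K^u)$ for $u\ge t$.

The Burkholder and Minkowski inequalities give $I_j(h)=O(\|h\|_2)$. For $Z$ with kernel $k$, put $c_Z(u)=E[ZV_{\pi u}]$. Differentiation and duality give, for regular $F$,
$$\nabla_ZI_j(h)=\rho\int_0^Tk(u)h(u)\psi^{(j)}(V_{\pi u})\,du+I_{j+1}(hc_Z),\tag{2.4}$$
$$D^B_uI_j(h)=h(u)\psi^{(j)}(V_{\pi u})+\rho I_{j+1}\big(h\cdot(K^u\circ\pi)\big),\tag{2.5}$$
$$E[FI_j(h)]=\int_0^Th(u)\,E\big[\psi^{(j)}(V_{\pi u})D^B_uF+b^{(j)}(V_{\pi u})F\big]\,du.\tag{2.6}$$
Under (H2), only $I_0,I_1,I_2$ will occur.

For $u>t$, (2.5) gives $D^B_uY_t=\psi(V_u)+\rho M_u=O(1)$. Now let $w\ge t$, let $h$ vanish on $[0,w]$, and let $\Xi=O(1)$ be $\mathcal F_w$-measurable. Let $f\in C^1$, with $f,f'$ of polynomial growth. Moving $\Xi$ inside the integral and using duality, we get
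$$E[\Xi f(Y_t)I_j(h)]=O(\|h\|_1).\tag{2.7}$$

### 2.3 Notation attached to a time $t$

For $t$ off the grid, put
$$s=\underline t,\qquad k=K_t-K_s,\qquad \omega=v(t)-v(s),\qquad c(u)=E[(V_t-V_s)V_{\pi u}],$$
$$c_0(u)=-\tfrac{d_H}2\big(|t-\pi u|^{2H}-|s-\pi u|^{2H}\big),\qquad L=\Delta+|t-u|,$$
$$\chi=\Big(\frac{\Delta}{\underline u+\Delta-u}\Big)^{1/2-H}+\Big(\frac\Delta{|t-u|}\Big)^{1/2-H}\ \ge1 .$$
Then
$$\begin{gathered}\omega\lesssim\Delta t^{2H-1},\qquad c=c_0+O(\omega),\qquad |c_0(u)|\lesssim\Delta L^{2H-1},\\ |k(u)|\lesssim\Delta L^{H-3/2}\chi,\qquad K(t,u)+K(s,u)+K(u,t)\lesssim L^{H-1/2}\chi.\end{gathered}\tag{2.8}$$
The first two bounds come from (2.2) and (2.3). The others follow from the definitions when $|t-u|\le4\Delta$, and from the mean value theorem otherwise.

On each grid cell, the mean of $u\mapsto\chi$ is $O(1)$, and $L$ varies by at most a factor $2$. Therefore
$$\int_0^T\Delta L^{3H-3/2}\chi\,du\lesssim\star(\Delta)\lesssim\Delta^{H+1/2},\qquad \int_{\mathcal I}L^{\beta-1}\chi\,du\lesssim(\Delta+|\mathcal I|)^\beta,\tag{2.9}$$
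for fixed $\beta\in(0,1]$ and any interval $\mathcal I\subset[0,T]$.

We also have
$$\|K^u\circ\pi-K^u\|_2\lesssim\Delta^H\chi,\qquad\text{and hence}\qquad D^B_uY_t=O(\chi).\tag{2.10}$$
Indeed, the interval $[u,\underline u+2\Delta]$ contributes $O(\Delta^{2H}+\Delta(\underline u+\Delta-u)^{2H-1})$ to the squared norm. At later times $r$, the difference is $O(\Delta(r-u)^{H-3/2})$.

### 2.4 Gaussian interpolation

Given Gaussian variables $Z_0,Z_1$ of variance at most $v(T)$, their *interpolation* is
$$Z_\lambda=(1-\lambda)Z_0+\lambda Z_1+\sqrt{\lambda(1-\lambda)E(Z_1-Z_0)^2}\;\zeta,\qquad 0\le\lambda\le1.$$
Here $\zeta$ is one of the $\zeta_i$ that has not been used before. For any Gaussian $Z$ not involving $\zeta$, including $Z=0$,
$$E(Z_\lambda-Z)^2=(1-\lambda)E(Z_0-Z)^2+\lambda E(Z_1-Z)^2.\tag{2.11}$$

**Lemma 2.1.** Let $g$ satisfy (H2), and let $F$ be regular and not involve $\zeta$. Then $\lambda\mapsto E[Fg(Z_\lambda)]$ is continuous on $[0,1]$, and on $(0,1)$
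$$\frac d{d\lambda}E[Fg(Z_\lambda)]=E\big[g'(Z_\lambda)\nabla_{Z_1-Z_0}F\big]+(EZ_1^2-EZ_0^2)\,E[F\,\mathcal Hg(Z_\lambda)].$$
The last term is read as zero when the variances agree.

*Proof.* The growth bounds justify continuity and differentiation under the expectation. Put $\dot Z_\lambda=\partial_\lambda Z_\lambda$ and $\varpi=EZ_1^2-EZ_0^2$.

By (2.11), $E[Z_\lambda\dot Z_\lambda]=\varpi/2$. Gaussian integration by parts then gives
$$E[Fg'(Z_\lambda)\dot Z_\lambda]=E[g'(Z_\lambda)\nabla_{Z_1-Z_0}F]+\tfrac\varpi2E[Fg''(Z_\lambda)].$$
The time argument $\tau$ of $g(Z_\lambda)$ satisfies $\partial_\lambda\tau=\varpi\tau^{1-2H}$. This supplies the other part of $\mathcal H$. ∎

## 3. An exact formula and the proof of Theorem 1

Write $[g]_t=g(V_t)-g(V_{\underline t})$. Put
$$(g_1,g_2,g_3)=(b,\tfrac12\psi^2,\rho\psi),\qquad (F_1[f],F_2[f],F_3[f])=\big(f'(Y_t),\,f''(Y_t),\,f''(Y_t)M_t\big).$$

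**Lemma 3.1.** Let $f\in C^3$ with $\|f\|_{3,p}<\infty$, let $\Xi$ be regular, and let $w\in[0,T]$. Then
$$E\big[\Xi\,(f(X)-f(Y_w))\big]=\int_0^w\Big\{\sum_{j=1}^3E\big[\Xi\,F_j[f]\,[g_j]_t\big]+E\big[f'(Y_t)\,D^B_t\Xi\;[\psi]_t\big]\Big\}\,dt.$$

For $\Xi=1$, $b=0$ and $w=T$, this is the decomposition of [BJP, §3.2].

*Proof.* Let $t<t'$. For $u\in[t,t']$, put
$$J_u=Y_t-Y_u=\int_t^u[\psi]_r\,dB_r+\int_t^u[b]_r\,dr=O\big((u-t)^{1/2}\big).$$
Call an error negligible if it is $O\big((t'-t)^{1/2}\int_t^{t'}(1+\|D_u^B\Xi\|_{L^2})\,du\big)$. By Taylor's formula, up to a negligible error,
$$E[\Xi(f(Y_t)-f(Y_{t'}))]=E[\Xi f'(Y_t)J_{t'}]-\tfrac12E[\Xi f''(Y_t)J_{t'}^2].$$
By duality, the first term equals
$$\int_t^{t'}E\Big[\Big(f'(Y_t)D^B_u\Xi+\Xi f''(Y_t)\big(\psi(V_u)+\rho M_u\big)\Big)[\psi]_u+\Xi f'(Y_t)[b]_u\Big]du.$$
For the second term, use $J_{t'}^2=\int_t^{t'}[\psi]_u^2\,du+2\int_t^{t'}J_u\,dJ_u$. By duality again, the last integral contributes a negligible error. Replacing $Y_t$ by $Y_u$ in the integrands is also negligible.

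Finally, $\psi(V_u)[\psi]_u-\frac12[\psi]_u^2=\frac12[\psi^2]_u$. Sum over a partition of $[0,w]$ and let its mesh tend to zero. ∎

Normalise $\|\phi\|_{4,p}\le1$. Unless stated otherwise, $Z_\lambda$ now denotes the interpolation from $V_s$ to $V_t$. Its kernel is $k_\lambda=(1-\lambda)K_s+\lambda K_t$, so $\partial_\lambda k_\lambda=k$.

For $u\ge t$, define the random function
$$G_u=\phi''(Y_t)\,b+\tfrac12\phi'''(Y_t)\,\psi^2+\rho\,\phi'''(Y_t)M_u\,\psi .$$
Primes on $G_u$, and evaluation at a Gaussian variable, act on $b,\psi^2,\psi$ only. Note that $G_t=\sum_jF_j[\phi']g_j$.

**Proposition 3.2.** Under (H2),
$$\mathcal E_N(\phi)=\int_0^T\!\!\int_0^T\!\!\int_0^1(\rho S+R)\,d\lambda\,du\,dt,$$
where
$$S=\begin{cases}k(u)\,E[G_t'(Z_\lambda)\psi(V_{\underline u})]+c(u)k_\lambda(u)\,E[G_t''(Z_\lambda)\psi'(V_{\underline u})],&u<t,\\ c(u)K(u,t)\,E[G_u''(V_u)\psi'(Z_\lambda)],&u>t,\end{cases}$$
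and
$$\begin{aligned}R={}&\frac\omega T\sum_jE\big[F_j[\phi]\,\mathcal Hg_j(Z_\lambda)\big]\\&+c(u)\sum_jE\Big[g_j'(Z_\lambda)\Big(F_j[\phi'']\,\psi'(V_{\pi u})D^B_uY_t+F_j[\phi']\,b'(V_{\pi u})\Big)\Big]\\&+\rho^2c(u)\,E\big[\psi'(Z_\lambda)\psi'(V_{\pi u})\phi'''(Y_t)I_2(K^tK^u)\big].\end{aligned}$$
Moreover,
$$|R|\lesssim\Delta\,(t^{2H-1}+L^{2H-1})\,\chi.\tag{3.1}$$

*Proof.* Apply Lemma 3.1 with $\Xi=1$ and $w=T$, and then Lemma 2.1. This gives the first line of $R$, together with $\sum_jE\big[g_j'(Z_\lambda)\nabla_{V_t-V_s}F_j[\phi]\big]$. Since $kK^t=0$, (2.4) gives
$$\nabla_{V_t-V_s}F_j[\phi]=F_j[\phi']\Big(\rho\int_0^tk(u)\psi(V_{\underline u})\,du+I_1(c)\Big)+1_{j=3}\,\phi''(Y_t)I_2(cK^t).$$
The Lebesgue integral yields the first term of $\rho S$.

Apply (2.6) to $I_1(c)$, with $F=F_j[\phi']g_j'(Z_\lambda)$. The derivative $D_u^B$ can fall in three places.

- On $Z_\lambda$, it gives $\rho k_\lambda(u)$, and hence the second term of $\rho S$.
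- On $Y_t$, together with the drift part of (2.6), it gives the second line of $R$.
- On $M_t$, when $j=3$, it gives $K(u,t)\psi'(V_u)+\rho I_2(K^tK^u)$. This produces the third line of $R$ and the term
$$\rho\,c(u)K(u,t)\,E\big[\psi'(Z_\lambda)\phi'''(Y_t)\psi'(V_u)^2\big].$$

Applying (2.6) to $I_2(cK^t)$ produces
$$\rho\,c(u)K(u,t)\,E\Big[\psi'(Z_\lambda)\Big(\phi'''(Y_t)\big(\psi(V_u)+\rho M_u\big)\psi''(V_u)+\phi''(Y_t)b''(V_u)\Big)\Big].$$
The last two displays add up to $\rho S$ for $u>t$.

The bound (3.1) follows from (2.8) and (2.10). For the third line of $R$, use (2.7) with $w=t\vee u$ and $\|K^tK^u\|_1\le v(T)$. ∎

**Proof of Theorem 1.** By (3.1) and (2.9), $R$ contributes $O(\Delta)$. This proves the last assertion, because $\rho S=0$ in both cases.

The terms of $S$ that contain $c(u)$ are $O\big((\Delta L^{2H-1}+\omega)L^{H-1/2}\chi\big)$. By (2.9) they contribute $O(\star(\Delta))$.

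For the remaining term, let $u<t$ and $U=V_t-V_{\underline u}$. The kernel of $U$ is supported in $[0,t]$ and has $L^1$ norm $O(L^{H+1/2})$. By (2.2), the covariance of $U$ with each $V_r$, and so with $Z_\lambda$, is $O(L^{2H})$. Hence $\nabla_U\big(G_t'(Z_\lambda)\big)=O(L^{2H})$ by (2.4). Lemma 2.1, applied to the pair $(V_{\underline u},V_t)$, gives
$$E[G_t'(Z_\lambda)\psi(V_{\underline u})]=E[G_t'(Z_\lambda)\psi(V_t)]+O(L^{2H}).$$
The first term on the right is bounded and independent of $u$. It remains to note that
$$\int_0^tk(u)\,du=\frac{t^{H+1/2}-s^{H+1/2}}{H+1/2}\lesssim\omega,\qquad \int_0^t|k(u)|L^{2H}du\lesssim\star(\Delta),\qquad\int_0^T\omega\,dt\lesssim\Delta.\qquad∎$$

## 4. Short-distance estimates

In Sections 4 and 5 we assume (H∞) and normalise $\|\phi\|_{6,p}\le1$. In this section $f\in\{\phi'',\phi'''\}$, and $g,\tilde g$ satisfy (H∞). The weight $\mu_w$ is either identically $1$ or equal to $M_w$.

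**Lemma 4.1.** Let $0\le t\le w\le T$ with $w>0$, and let $F=f(Y_t)\mu_w$. Let $L$ be any number in $[\Delta,2T]$, and put $\theta=w^{2H-1}L^{H+1/2}$. Call a Gaussian variable *local* if it is obtained from the variables $V_r$, $(w-L)^+\le r\le w$, by finitely many interpolations.

Let $Z,Z'$ be local and $\sigma=E(Z-Z')^2$. Then, for each fixed $l\ge0$,
$$E[Fg(Z)]=E[Fg(V_w)]+O(\theta),\tag{4.1}$$
$$E[Fg(Z)\tilde g(Z')]=\sum_{n=0}^{l-1}\frac{(-\sigma/2)^n}{n!}E\big[F\,(g^{(n)}\tilde g^{(n)})(V_w)\big]+O(\theta+\sigma^l).\tag{4.2}$$

*Proof.* Local variables are $\mathcal F_w$-measurable. Their variances differ by $O(\theta)$, by (2.11) and (2.3).

Let $U$ be the difference of two local variables. Its kernel is an average of functions $K_r-K_{r'}$ with $r,r'\in[(w-L)^+,w]$. It is therefore supported in $[0,w]$ and has $L^1$ norm $O(\theta)$. By (2.2), with the mean value theorem when $|w-u|>4L$,
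$$|c_U(u)|\lesssim\theta+L(L+|w-u|)^{2H-1}\lesssim\theta+L(L+|w-u|)^{H-1}.$$
Thus $\|c_U\|_2\lesssim\theta$, and $\|c_UK^w\|_1\lesssim\theta$ by the Cauchy–Schwarz inequality.

By (2.4), $\nabla_UY_t=O(\theta)$ and $\nabla_UM_w=I_2(c_UK^w)$. Using (2.7) for the latter, we obtain
$$E[\Xi\,\nabla_UF]=O(\theta)\qquad\text{for every $\mathcal F_w$-measurable }\Xi=O(1).\tag{4.3}$$
Lemma 2.1 now gives (4.1).

For (4.2), let $\tilde Z_\lambda$ interpolate from $Z$ to $Z'$, and put $\varphi_n(\lambda)=E[Fg^{(n)}(Z)\tilde g^{(n)}(\tilde Z_\lambda)]$. We have
$$\nabla_{Z'-Z}Z=-\tfrac\sigma2+\tfrac12(EZ'^2-EZ^2)=-\tfrac\sigma2+O(\theta).$$
Lemma 2.1 with the weight $Fg^{(n)}(Z)$, together with (4.3), gives
$$\varphi_n'=-\tfrac\sigma2\,\varphi_{n+1}+O(\theta).$$
Integrate this $l$ times, using $\varphi_l=O(1)$ and $\sigma=O(1)$. Then evaluate each $\varphi_n(0)$ by (4.1). ∎

**Lemma 4.2.** For $0\le r\le t\le w\le T$ with $w>0$,
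$$E[f(Y_r)\mu_wg(V_w)]-E[f(Y_r)\mu_tg(V_t)]=O\big(w^{2H-1}(\Delta+w-t)^{H+1/2}\big),\tag{4.4}$$
$$E\big[(f(X)-f(Y_w))\,\mu_wg(V_w)\big]=O\big(w^{2H-1}\Delta^{H+1/2}\big).\tag{4.5}$$

*Proof.* For (4.4), first replace $g(V_w)$ by $g(V_t)$ using (4.1). Then apply (2.7) and (2.3) to $M_w-M_t=I_1(K^w-K^t)$.

For (4.5), use Lemma 3.1 with $\Xi=\mu_wg(V_w)$. Fix its integration variable $t<w$, and use the notation of §2.3. Put
$$U=V_t-V_s,\qquad\gamma=\omega+\Delta(\Delta+w-t)^{2H-1}.$$
By (2.8), $\|c\|_2\lesssim\omega+\Delta^{H+1/2}$, and $|c|\lesssim\gamma$ on $[w,T]$. Also $\|K^wK^u\|_2\lesssim|w-u|^{H-1/2}$. So (2.4) and (2.5) give
$$\nabla_UY_t=O(\omega+\Delta^{H+1/2}),\qquad\nabla_U\Xi=O(\gamma),$$
$$D^B_u\Xi=O(|w-u|^{H-1/2}),\qquad\nabla_UD^B_t\Xi=O\big(\gamma(w-t)^{H-1/2}\big).$$

Apply Lemma 2.1 to each term of the integrand in Lemma 3.1. The four bounds cover every resulting term except
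$$\rho\,E[\Xi f''(Y_t)\psi'(Z_\lambda)I_2(cK^t)],$$
which comes from $\nabla_UM_t$. We estimate that term by (2.6). Altogether, the integrand is at most a constant times
$$(\Delta^{H+1/2}+\gamma)(w-t)^{H-1/2}+\int_t^T(\omega+\Delta L^{2H-1})\,K(u,t)\,|w-u|^{H-1/2}\,du.$$
Integrate over $t\in[0,w]$. The result is $O(w^{2H-1}\Delta^{H+1/2})$, by Fubini's theorem and the bounds
$$\int_0^w\omega\,(w-t)^{H-1/2}dt\lesssim\Delta w^{3H-1/2},\qquad\int_t^TK(u,t)|w-u|^{H-1/2}du\lesssim1,$$
$$\int_0^T\Delta(\Delta+x)^{2H-1}x^{H-1/2}dx\lesssim\Delta^{H+1/2}.\qquad∎$$

By (2.3), $g(V_t)-g(V_{t'})$ and $M_t-M_{t'}$ are $O(|t-t'|^H)$. Combining this with (4.4) for $r=0$, we get
$$|a_n(t)|\lesssim1,\qquad|a_n(t)-a_n(t')|\lesssim|t-t'|^H,\qquad|a_n(t)-a_n(\underline t)|\lesssim t^{2H-1}\Delta^{H+1/2}.\tag{4.6}$$

## 5. Proof of Theorem 2

### Step 1. The singular part is an exact derivative

Return to the notation of Proposition 3.2. Put $\theta=t^{2H-1}L^{H+1/2}$ and
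$$y_\lambda=(1-\lambda)|s-\pi u|^{2H}+\lambda|t-\pi u|^{2H},\qquad P(y)=\sum_{n=0}^m\frac{(-d_Hy/2)^n}{n!}\,a_n(t).$$
Then $y_\lambda\lesssim L^{2H}$ and $c_0(u)=-\frac{d_H}2\partial_\lambda y_\lambda$. By (2.11) and (2.2),
$$E(Z_\lambda-V_{\pi u})^2=d_Hy_\lambda+O(\theta).$$

Take $w=t\vee u$ and $L=\Delta+|t-u|$ in Lemma 4.1. Then $Z_\lambda$ and $V_{\pi u}$ are local. Lemma 4.2 gives
$$E\big[(G_w^{(n+1)}\psi^{(n)})(V_w)\big]=a_n(t)+O(\theta).$$
For $u<t$, (4.2) with $l=m+1$ therefore yields
$$E[G_t'(Z_\lambda)\psi(V_{\underline u})]=P(y_\lambda)+O(\theta+L^{2(m+1)H}).$$
By (4.2) with $l=m$, each of the other two expectations in $S$ equals
$$-\tfrac2{d_H}P'(y_\lambda)+O(\theta+L^{2mH}).$$

In $S$, first replace $c$ by $c_0$, and then insert these approximations. The result is
$$S^0=\begin{cases}\partial_\lambda\big[k_\lambda(u)P(y_\lambda)\big],&u<t,\\ \partial_\lambda\big[K(u,t)P(y_\lambda)\big],&u>t.\end{cases}$$
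By (2.8),
$$|S-S^0|\lesssim\Big\{\omega L^{H-1/2}+\Delta L^{H-3/2}(\theta+L^{2(m+1)H})+\Delta L^{3H-3/2}(\theta+L^{2mH})\Big\}\chi.$$

Define $\mathcal R_N(t,u)=\int_0^1\big(\rho(S-S^0)+R\big)\,d\lambda$. Since $(2m+3)H-\frac32=\kappa-1$ and $\kappa\le2H$, the last bound and (3.1) give
$$|\mathcal R_N(t,u)|\lesssim\Delta\,t^{2H-1}L^{\kappa-1}\chi.\tag{5.1}$$
Integrating $S^0$ in $\lambda$ and $u$, we obtain
$$\mathcal E_N(\phi)=\iint\mathcal R_N+\rho\sum_{n=0}^m\frac{(-d_H/2)^n}{n!}\int_0^Ta_n(t)Q_n(t)\,dt,\tag{5.2}$$
where, with $\beta=2nH$,
$$Q_n(t)=\int_0^tK(t,u)(t-\underline u)^\beta du-\int_0^sK(s,u)(s-\underline u)^\beta du-\int_t^TK(u,t)\big[(u-s)^\beta-(u-t)^\beta\big]du.$$

### Step 2. The remainder

We show that $\iint\mathcal R_N=C_0\Delta+O(\Delta^{1+\delta})$ for some $C_0=O(1)$ independent of $N$.

For $4\Delta\le\varepsilon\le1$, let
$$\Omega_\varepsilon=\{(t,u)\in[0,T]^2:\min(t,u,|t-u|)\ge\varepsilon\}.$$
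By (5.1) and (2.9),
$$\iint_{[0,T]^2\setminus\Omega_\varepsilon}|\mathcal R_N|\lesssim\Delta\varepsilon^\kappa.\tag{5.3}$$

The integrand defining $\mathcal R_N$ is a finite linear combination of products $\mathsf A\mathsf B\mathsf C$ of the following kind.

- $\mathsf A$ is one of $k(u)$, $c(u)$, $\partial_\lambda y_\lambda$, $\omega$. It has the form $\Theta(t,u')-\Theta(s,u')$ with $u'\in\{u,\pi u\}$. Here $\Theta(t,u)$ is, respectively, $K(t,u)$, $E[V_tV_u]$, $|t-u|^{2H}$ or $v(t)$.
- $\mathsf B$ is a power of $y_\lambda$ times one of $1$, $k_\lambda(u)$, $K(u,t)$.
- $\mathsf C$ is $a_n(t)$ or one of the expectations in Proposition 3.2.

On $\Omega_\varepsilon$, replace $\mathsf A$ by $(t-s)\partial_t\Theta(t,u)$. In $\mathsf B$ and $\mathsf C$, make the replacements
$$s\to t,\qquad\pi u\to u,\qquad Z_\lambda\to V_t,\qquad Y_t\to X,\qquad D^B_uY_t\to\psi(V_u)+\rho M_u.$$
The variable $I_2(K^tK^u)$ involves only times after $t$, so it does not depend on $N$. The replacements therefore turn $\mathcal R_N$ into $(t-\underline t)\,\mathcal R(t,u)$, with $\mathcal R$ independent of $N$.

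We now bound their cost. On $\Omega_{\varepsilon/2}$, derivatives of order $i\le2$ of $K$ are $O(\varepsilon^{-i-1/2})$. Those of the other three functions $\Theta$ are $O(\varepsilon^{-i})$; for the covariance, differentiate (2.1). For the random factors, (H∞), (2.3) and (2.10) give
$$Y_t-X=O(\Delta^H),\qquad g(Z_\lambda)-g(V_t)=O(\Delta^H),\qquad g(V_{\pi u})-g(V_u)=O(\Delta^H),$$
$$\mathcal Hg(Z_\lambda)-\mathcal Hg(V_t)=O(\Delta^H\varepsilon^{-1}),\qquad D^B_uY_t-\psi(V_u)-\rho M_u=O(\Delta^H\chi).$$
Also $I_2(K^tK^u)=O(\varepsilon^{-1/2})$. We obtain the following sizes.

| Factor | Size after replacement | Replacement error |
|---|---|---|
| $\mathsf A$ | $\Delta\varepsilon^{-1}$ | $\Delta^2\varepsilon^{-2}$ |
| $\mathsf B$ | $1$ | $\Delta\varepsilon^{-1}$ |
| $\mathsf C$ | $1$ | $\Delta^H\varepsilon^{-1}\chi$ |

In each product, at most one factor carries an additional $\varepsilon^{-1/2}$. It is the one containing $k$, $k_\lambda$, $K(u,t)$ or $I_2(K^tK^u)$. Hence, on $\Omega_\varepsilon$,
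$$\mathcal R_N=(t-\underline t)\,\mathcal R+O(\Delta^{1+H}\varepsilon^{-3}\chi),\qquad|\mathcal R|\lesssim\varepsilon^{-3}.$$

Next let $(t,u),(t',u)\in\Omega_\varepsilon$ with $|t-t'|\le\Delta$. Then $M_t-M_{t'}=O(\Delta^H)$ and $\|(K^t-K^{t'})K^u\|_2\lesssim\Delta^H\varepsilon^{-3/2}$. Together with (4.6) and the bounds above, this gives
$$|\mathcal R(t,u)-\mathcal R(t',u)|\lesssim\Delta^H\varepsilon^{-3}.$$

The function $t-\underline t-\Delta/2$ has mean zero on each grid cell. For fixed $u$, the section of $\Omega_\varepsilon$ consists of full cells and at most four partial cells. Therefore
$$\iint_{\Omega_\varepsilon}\mathcal R_N=C_\varepsilon\Delta+O(\Delta^{1+H}\varepsilon^{-3}),\qquad C_\varepsilon=\tfrac12\iint_{\Omega_\varepsilon}\mathcal R.\tag{5.4}$$

Divide by $\Delta$ and let $N\to\infty$. Then (5.1) gives $C_\varepsilon=O(1)$, and (5.3) gives $|C_\varepsilon-C_{\varepsilon'}|\lesssim\varepsilon^\kappa$ for $\varepsilon'<\varepsilon$. So $C_\varepsilon=C_0+O(\varepsilon^\kappa)$ for some $C_0=O(1)$.

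For large $N$, take $\varepsilon=\Delta^{H/4}$ in (5.3) and (5.4). The total error is $O(\Delta^{1+\kappa H/4}+\Delta^{1+H/4})=O(\Delta^{1+\delta})$. The finitely many other $N$ are absorbed in the constant.

### Step 3. The explicit integrals

Fix $0\le n\le m$, and write $\alpha=\alpha_n\in[H+\frac12,1]$. We show that
$$\int_0^Ta_nQ_n\,dt=-A_n(\phi)\,\ell_n(\Delta)+C_n'\Delta+O(\Delta^{1+H}),\tag{5.5}$$
with $C_n'=O(1)$ independent of $N$.

By the form of $S^0$, and by (2.3), (2.8) and (2.9),
$$|Q_n(t)|\lesssim\|k\|_1+\int_0^T\Delta L^{3H-3/2}\chi\,du\lesssim\Delta^{H+1/2}.$$
By (4.6), replacing $a_n(t)$ by $a_n(\underline t)$ therefore costs $O(\Delta^{1+2H})$. It remains to integrate $Q_n$ over each cell. Define
$$\Gamma(j)=\int_0^jz^{H-1/2}(\lceil z\rceil^\beta-z^\beta)\,dz,\qquad\Lambda(j)=\int_0^1\!\!\int_0^{j-x}z^{H-1/2}\big((z+x)^\beta-z^\beta\big)\,dz\,dx.$$

Rescale time so that $\Delta=1$; this extracts a factor $\Delta^{1+\alpha}$. Writing $x=u-\underline u$ and $z=t-u$, we have
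$$\int_0^j\!\!\int_0^tK(t,u)(t-\underline u)^\beta\,du\,dt=\sum_{l=1}^j\int_0^1\!\!\int_0^{l-x}z^{H-1/2}(z+x)^\beta\,dz\,dx.$$
So the first integral in $Q_n$ contributes $\Lambda(i+1)+\alpha^{-1}\int_0^1(i+x)^\alpha dx$ on the cell $[i,i+1]$. The second contributes $\Gamma(i)+i^\alpha/\alpha$, and the third contributes $\Lambda(N-i)$. In the original units,
$$\Delta^{-1-\alpha}\int_{i\Delta}^{(i+1)\Delta}Q_n\,dt=\Lambda(i+1)-\Gamma(i)-\Lambda(N-i)+\int_0^1\frac{(i+x)^\alpha-i^\alpha}\alpha\,dx.$$

By Taylor's formula, both $\Gamma(j+1)-\Gamma(j)$ and $\Lambda(j+1)-\Lambda(j)$ equal $\frac\beta2j^{\alpha-2}+O(j^{\alpha-3})$ for $j\ge1$. Hence $\Lambda(j)=\Gamma(j)+\text{const}+O(1/j)$. The constant cancels, and
$$\int_{i\Delta}^{(i+1)\Delta}Q_n\,dt=\Delta^{1+\alpha}\Big[\tfrac12(i+1)^{\alpha-1}-\Gamma(N-i)+O\Big(\frac1{i+1}+\frac1{N-i}\Big)\Big].\tag{5.6}$$
The same increment formula gives
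$$\Gamma(j)=\begin{cases}\Gamma(\infty)-\dfrac{\beta}{2(1-\alpha)}\,j^{\alpha-1}+O(1/j),&\alpha<1,\\[2mm] \dfrac\beta2\log j+\text{const}+O(1/j),&\alpha=1.\end{cases}$$

Insert this in (5.6), multiply by $a_n(i\Delta)$, and sum over $0\le i<N$. When $\alpha=1$, write $\log(N-i)=\log(1/\Delta)+\log(T-i\Delta)$. Three kinds of terms appear.

- The $O$-terms contribute $O(\Delta^{1+\alpha}\log(2N))=O(\Delta^{1+H})$.
- The term with $\Gamma(\infty)$, or with $\log(1/\Delta)$, is $-\ell_n(\Delta)\,\Delta\sum_ia_n(i\Delta)$. By (4.6), $\Delta\sum_ia_n(i\Delta)=A_n(\phi)+O(\Delta^{H+1/2})$. So this term is $-A_n(\phi)\ell_n(\Delta)+O(\Delta^{1+H})$.
- The other terms are constant multiples of $\Delta$ times a Riemann sum for $\int_0^Ta_n\varrho\,dt$. Here $\varrho(t)$ is $1$, $t^{\alpha-1}$, $(T-t)^{\alpha-1}$ or $\log(T-t)$, evaluated at the end of each cell farther from its singularity. Each $\varrho$ is monotone, and $|\varrho|$ has integral $O(\Delta^{1/2})$ over any cell. Since $a_n$ is $H$-Hölder, these Riemann sums have error $O(\Delta^H)$.

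This proves (5.5). Since $\ell_0=0$, Theorem 2 follows from (5.2), Step 2 and (5.5). The functional $A_*$ is linear because it is a limit of linear functionals. ∎

## 6. Densities and extrapolation

**Lemma 6.1.** Under the hypotheses of Theorem 3, $X$ and the $X^N$ have densities that form a bounded subset of $\mathcal S$.

*Proof.* Let $Y$ be $X=Y_0$ or $X^N=Y_T$, with the corresponding $\pi$. The variables $\psi(V_u)$ and $b(V_u)$ are bounded in every $\mathbb D^{j,q}$, uniformly in $u$. By continuity of the divergence [N, Proposition 1.5.7], $Y$ is bounded in every $\mathbb D^{j,q}$, uniformly in $N$.

Put $\Sigma=\|DY\|_2^2+\|D^\perp Y\|_2^2$. We claim that $\Sigma^{-1}=O(1)$.

Under (N1), choose $\varepsilon_0\in(0,T]$ and $c>0$ such that $|\psi(t,x)|\ge c$ for $t,|x|\le\varepsilon_0$. By Kolmogorov's criterion, $V^*=\sup_{0<t\le T}t^{-H/2}|V_t|$ has all moments. Since $D_u^\perp Y=\sqrt{1-\rho^2}\,\psi(V_{\pi u})$ and $\pi u\le u$,
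$$\Sigma\ge(1-\rho^2)\,c^2\min\{\varepsilon_0,(\varepsilon_0/V^*)^{2/H}\}.$$
The claim follows in this case.

Under (N2), $\psi$ has constant sign, and $\psi_*=\inf_t|\psi(V_t)|$ has all negative moments by Fernique's theorem. Averaging (2.5) gives
$$\frac1\varepsilon\int_{T-\varepsilon}^TD_u^BY\,du=\frac1\varepsilon\int_{T-\varepsilon}^T\psi(V_{\pi u})\,du+\rho I_1(h_\varepsilon),$$
where
$$h_\varepsilon(r)=\frac1\varepsilon\int_{T-\varepsilon}^TK(\pi r,u)\,du\lesssim\varepsilon^{H-1/2}1_{r>T-\varepsilon}.$$
Thus $I_1(h_\varepsilon)=O(\varepsilon^H)$, and $(\Sigma/\varepsilon)^{1/2}\ge\psi_*-|I_1(h_\varepsilon)|$. For every $q$,
$$\mathbb P(\Sigma\le\varepsilon^{1+H})\le\mathbb P(\psi_*\le2\varepsilon^{H/2})+\mathbb P(|I_1(h_\varepsilon)|\ge\varepsilon^{H/2})\le C_q\,\varepsilon^{qH/2}.$$
This proves the claim.

Malliavin integration by parts [N, Proposition 2.1.4] now gives $\sup_\xi|\xi|^j\,|E[Y^le^{i\xi Y}]|\le C_{j,l}$ for all $j,l$. So the characteristic functions are bounded in $\mathcal S$, and hence so are the densities. ∎

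**Proof of Theorem 3.** Let $\mathsf h_l$, $l\ge0$, be the Hermite functions. The map $f\mapsto(\int f\mathsf h_l)_l$ is a topological isomorphism from $\mathcal S$ onto the rapidly decreasing sequences [RS, Theorem V.13]. The $\mathsf h_l$ are uniformly bounded, and
$$\mathsf h_l'=\sqrt{l/2}\;\mathsf h_{l-1}-\sqrt{(l+1)/2}\;\mathsf h_{l+1}.$$
Hence $\|\mathsf h_l\|_{6,0}\lesssim(1+l)^3$.

Let $n$ range over $\{1,\dots,m,*\}$, with $\ell_*(\Delta)=\Delta$. Theorem 2 provides numbers $\hat q_n(l)$ such that
$$\mathcal E_N(\mathsf h_l)=\sum_n\ell_n(\Delta)\,\hat q_n(l)+e_N(l),\qquad|e_N(l)|\lesssim N^{-1-\delta}(1+l)^3.\tag{6.1}$$
Lemma 6.1 gives $|\mathcal E_N(\mathsf h_l)|\le C_j(1+l)^{-j}$ for all $j$, uniformly in $N$.

Write (6.1) for $N,2N,\dots,2^mN$. The matrix $(\ell_n(2^{-i}\Delta))_{i,n}$ is a fixed invertible Vandermonde matrix, confluent if $\alpha_m=1$, times a triangular matrix. The triangular matrix has diagonal entries that are nonzero multiples of $\Delta^{\alpha_n}$ or $\Delta$. It has at most one other nonzero entry, of size $O(\Delta\log(2N))$. So the inverse of the product is $O(N\log(2N))$, and
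$$|\hat q_n(l)|\le C_j\,N\log(2N)\,\big[(1+l)^{-j}+N^{-1-\delta}(1+l)^3\big]\qquad\text{for all }N,j.$$
Take $N=(1+l)^i$ and $j=3i$, with $i$ arbitrarily large. This shows that $\hat q_n$ is rapidly decreasing. Hence $\mathsf q_n=\sum_l\hat q_n(l)\mathsf h_l$ belongs to $\mathcal S$.

It follows that $|e_N(l)|\le C_j(1+l)^{-j}$ for all $j$, uniformly in $N$. Choose $\epsilon>0$ with $(1+\delta)(1-\epsilon)=1+\delta/2$. A weighted geometric mean with the bound in (6.1) gives
$$|e_N(l)|\le C_j\,N^{-1-\delta/2}(1+l)^{3-j\epsilon}.$$
Since $j$ is arbitrary, this is the asserted expansion in $\mathcal S$. The bound for measurable $\phi$ follows by integration. ∎

**Proof of Corollary 4.** The polynomial equals $1$ at $z=1$, so $\sum_i\mathsf w_i=1$. It vanishes at $\frac12$ and at each $2^{-\alpha_n}$, $1\le n\le m$. If $\alpha_m=1$, the root at $\frac12$ is double. Hence $\sum_i\mathsf w_i\,\ell_n(2^{-i}\Delta)=0$ for every $n\in\{1,\dots,m,*\}$. Apply Theorem 3, or Theorem 2. ∎

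**Proof of Corollary 5.** The rough Bergomi model satisfies (N2), and $m\ge1$ when $H\le\frac16$. Since $\psi'=\nu\psi$ and $b''=-2\nu^2\psi^2$,
$$A_1(x^2)=-4\nu^3\int_0^TE\,\psi(t,V_t)^3\,dt\ne0.$$
The ratio $\ell_1(\Delta)/\star(\Delta)$ has a finite positive limit, and all other terms of the expansions are $o(\ell_1(\Delta))$. Theorem 2 therefore gives
$$\mathcal E_N(x^2)\sim\tfrac12\rho\,d_H\,A_1(x^2)\,\ell_1(\Delta).$$
Comparing with Theorem 3, we get $\int x^2\mathsf q_1(x)\,dx\ne0$. Hence $\|\mathsf p-\mathsf p_N\|_{L^1}/\ell_1(\Delta)\to\|\mathsf q_1\|_{L^1}>0$. ∎

## References

- **[AK]** A. Alfonsi, A. Kebaier, *Weak error approximation for rough and Gaussian mean-reverting stochastic volatility models*, arXiv:2602.18234 (2026).
- **[BC]** V. Bally, L. Caramellino, *Convergence and regularity of probability laws by using an interpolation method*, Ann. Probab. 45 (2017).
- **[BT]** V. Bally, D. Talay, *The law of the Euler scheme for stochastic differential equations*. I: Probab. Theory Related Fields 104 (1996). II: Monte Carlo Methods Appl. 2 (1996).
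- **[BBT]** C. Bayer, C. Ben Hammouda, R. Tempone, *Hierarchical adaptive sparse grids and quasi Monte Carlo for option pricing under the rough Bergomi model*, arXiv:1812.08533.
- **[BFN]** C. Bayer, M. Fukasawa, S. Nakahara, *On the weak convergence rate in the discretization of rough volatility models*, SIAM J. Financial Math. 13 (2022).
- **[BHT]** C. Bayer, E. J. Hall, R. Tempone, *Weak error rates for option pricing under linear rough volatility*, Int. J. Theor. Appl. Finance 25 (2022).
- **[BJP]** O. Bonesini, A. Jacquier, A. Pannier, *Rough volatility, path-dependent PDEs and weak rates of convergence*, arXiv:2304.03042.
- **[BF]** P. Bras, M. Fukasawa, *Weak error rates for numerical schemes of nonsingular stochastic Volterra equations with application to stochastic volatility models*, SIAM J. Financial Math. 16 (2025).
- **[CKL]** E. Clément, A. Kohatsu-Higa, D. Lamberton, *A duality approach for the weak approximation of stochastic differential equations*, Ann. Appl. Probab. 16 (2006).
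- **[DYJ]** X. Dai, Q. Yin, D. Jin, *Fundamental weak convergence theorem for stochastic Volterra integral equations and its applications*, arXiv:2606.29458 (2026).
- **[FSW]** P. K. Friz, W. Salkeld, T. Wagenhofer, *Weak error estimates for rough volatility models*, Ann. Appl. Probab. (2025), arXiv:2212.01591.
- **[G1]** P. Gassiat, *On the martingale property in the rough Bergomi model*, Electron. Commun. Probab. 24 (2019).
- **[G2]** P. Gassiat, *Weak error rates of numerical schemes for rough volatility*, SIAM J. Financial Math. 14 (2023).
- **[N]** D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
- **[RS]** M. Reed, B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, Academic Press, 1980.
- **[TT]** D. Talay, L. Tubaro, *Expansion of the global error for numerical schemes solving stochastic differential equations*, Stochastic Anal. Appl. 8 (1990).
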